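# Corrected QED approximations for admission-controlled queues with renewal arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen, van Leeuwaarden and Sanders obtained two-term expansions of the delay and rejection probabilities of an $M/M/s$ queue under smooth global admission control in the Halfin–Whitt (QED) regime. We extend their theorem to renewal arrivals, where the product form used in their proof is lost. We also remove the smoothness assumption, cover local control, and approximate the whole stationary law with error $O(1/s)$ in weighted total variation. The correction is explicit in three moments of the interarrival time. A fourth moment suffices and cannot be dispensed with. We also prove expansions to all orders and treat finite buffers.

## 1. Setting and previous work

There are $s$ servers with exponential service times of mean 1. Interarrival times are independent copies of $A/\lambda$, where $A>0$ has mean 1 and a law independent of $s$. Put
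$$\varepsilon=s^{-1/2},\qquad \rho=\lambda/s=1-\gamma\varepsilon .$$
An arrival that finds $s+k$ customers is admitted with probability $p_k$, where $p_k=1$ for $k<0$.

As in [1, §3], fix a non-decreasing $a:[0,\infty)\to[0,\infty)$ and put $f(x)=\exp(-\int_0^xa)$. Set $a=0$ on $(-\infty,0)$. For $k\ge0$, the two controls of [1] are
$$\text{global: }\ p_k=\frac{f(\varepsilon(k+1))}{f(\varepsilon k)},\qquad \text{local: }\ p_k=\frac1{1+\varepsilon a(\varepsilon(k+1))}.$$

Throughout, $s$ is large, $\gamma$ ranges over a compact subset of $(-a(\infty),\infty)$, and all estimates are uniform in $\gamma$. Since $p_k\le1/(1+\varepsilon a(\varepsilon k))$, the chain embedded at arrivals has uniformly negative drift for large $k$. Let $\pi_k$ be the stationary probability that an arrival finds $s+k$ customers. The delay and rejection probabilities are
$$D=\sum_{k\ge0}\pi_k,\qquad R=\sum_k(1-p_k)\pi_k .$$

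**Poisson arrivals.** The main theorem of [1] (Theorem 4.3) states that
$$D=T_1+\varepsilon T_2+O(\varepsilon^2),\qquad R=\varepsilon T_1^R+\varepsilon^2T_2^R+O(\varepsilon^3) \tag{1}$$
for global control with $f\in C^4$ and decay conditions on four derivatives. For general local control, [1, Proposition 5.1] only compares the products $p_0\cdots p_k$ with their global counterparts, to relative error $O(s^{-1/4})$.

Sanders, Borst, Janssen and van Leeuwaarden [2] extend (1) to higher orders, general rewards and thresholds. For the Erlang C model, Braverman, Dai and Fang [3] obtain error $O(1/\lambda)$ for smooth test functions, uniformly in the load. All these queues are birth–death processes.

**General distributions.** Halfin and Whitt [4] found the limit of $D$ for the uncontrolled $GI/M/s$ queue. Braverman and Scully [5] bound the error of uncorrected diffusion approximations for several queues, including $G/M/\infty$. Kobayashi, Miyazawa and Sakuma [6] study stationary limits of state-dependent single-server queues. Higher-order approximations are known for uncontrolled single-server queues [7, 8, 9]. I know of no earlier expansion (1) for general renewal arrivals, even without control.

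## 2. Results

Put $\mu_n=\mathbb EA^n/n!$ and
$$\kappa=1/\mu_2\in(0,2],\qquad \tau=\mu_3/\mu_2^2,\qquad \nu=\tau-\kappa/2 .$$
Poisson arrivals have $\kappa=\tau=1$. Our only further assumption on the control is a growth condition.

**(H)** The function $f^{\kappa\theta}$ is Lipschitz for some $\theta\in(0,\frac12)$.

This holds whenever $a(x)\le Ce^{Cx}$. The function $a$ need not be continuous.

Let $\chi=0$ for global control and $\chi=1$ for local control. Write $x^-=\max(-x,0)$ and define
$$\beta(x)=\gamma-x^-,\qquad m=a+\beta,\qquad G(x)=\exp\Big(-\kappa\int_0^xm\Big),$$
$$q=\kappa\Big[\tfrac{1+\chi}2a^2-\tfrac12\mathbf 1_{x<0}-\gamma\beta+(2-\kappa)\beta m-\nu m^2\Big],$$
$$h(x)=\int_0^xq-\chi\kappa\Lambda(x)+\nu m(x)+(1-\kappa)x^- .$$
Here $\Lambda(x)=0$ for $x<0$. For $x\ge0$ and $n=\lfloor x/\varepsilon\rfloor$,
$$\Lambda(x)=\sum_{j=1}^na(\varepsilon j)-\frac1\varepsilon\int_0^{\varepsilon n}a\ \in[0,a(x)].$$
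Let $I_\pm$ and $J_\pm$ be the integrals of $G$ and $Gh$ over the positive and negative half-lines. Put $I=I_++I_-$ and $J=J_++J_-$.

**Theorem 1.** Assume $\mathbb EA^4<\infty$ and (H). For either control,
$$\sum_{k\in\mathbb Z}(1+\varepsilon|k|)\,\Big|\pi_k-\frac1I\int_{\varepsilon k}^{\varepsilon(k+1)}G\,\big(1+\varepsilon(h-J/I)\big)\Big|=O(1/s). \tag{2}$$
Moreover, (1) holds with
$$T_1=\frac{I_+}I,\qquad T_2=\frac{J_+I_--J_-I_+}{I^2},$$
$$T_1^R=\frac{1/\kappa-\gamma I_+}I,\qquad T_2^R=\Big(\gamma-\frac JI\Big)T_1^R+\frac{\gamma(1/\kappa-1-J_+)}I .$$
With $\Phi$ and $\phi$ the normal distribution function and density,
$$I_-=\frac{\Phi(\gamma\sqrt\kappa)}{\sqrt\kappa\,\phi(\gamma\sqrt\kappa)},\qquad J_-=\frac{\kappa-\tau-1}{3\kappa}+\frac{\kappa+2\tau-1}6\gamma^2(1+\kappa\gamma I_-)+\frac{1-\kappa}2\gamma I_- .$$
Conversely, if $a\equiv0$, $\gamma>0$, $\mathbb EA^3<\infty$ and (2) holds, then $\mathbb EA^4<\infty$.

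**Theorem 2 (all orders).** Suppose that $A$ has all moments, and that $a\in C^\infty[0,\infty)$ and all its derivatives grow at most polynomially. For either control there are coefficients independent of $s$ such that, for every $n$,
$$D=\sum_{j=1}^nT_j\varepsilon^{j-1}+O(\varepsilon^n),\qquad R=\sum_{j=1}^nT_j^R\varepsilon^j+O(\varepsilon^{n+1}).$$

**Theorem 3 (finite buffers).** Let $\mathbb EA^4<\infty$ and $p_k=\mathbf 1_{k<N}$. Let $\varepsilon N$ and $\gamma$ range over compact subsets of $(0,\infty)$ and $\mathbb R$. Then (1) holds with the coefficients of Theorem 1 for $a\equiv0$, with $I_+$ and $J_+$ integrated over $[0,\varepsilon(N+\tau/\kappa)]$.

**Remarks.**

1. *Theorem 1 contains [1, Theorem 4.3]*, under that paper's standing assumption that $a$ is non-decreasing. If $a$ is bounded, (H) is trivial. Otherwise the hypotheses of [1] make $f^{(4)}$ bounded. The Landau–Kolmogorov inequality on $[x,\infty)$ then gives $|f'(x)|\le Cf(x)^{3/4}\|f^{(4)}\|_\infty^{1/4}$, which is (H) with $\theta=1/4$. When comparing coefficients, note that the first $\gamma^2$ in the Erlang B coefficient $h(\gamma)$ of [1] should read $\gamma^3$, as in [10].

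2. For the plain $GI/M/s$ queue, $I_+=1/(\kappa\gamma)$ and $J_+=1/\kappa-1$. This gives a closed-form correction to the Halfin–Whitt formula.

3. If $a\in C^2$ and $a''$ grows at most polynomially, the trapezoidal rule allows $\Lambda(x)$ to be replaced by $(a(x)-a(0))/2$ for $x\ge0$. For discontinuous $a$, the term $\Lambda$ can oscillate with $s$. For example, $a=\mathbf 1_{[1,\infty)}$ gives $\Lambda(x)=1+\sqrt s-\lceil\sqrt s\rceil$ for $x\ge1+\varepsilon$.

4. As in [1, 2], the error constants are uniform on compact sets of $\gamma$. We do not claim uniformity over all loads.

The main step reduces the stationary equations to a first-order recursion with a small error. To do this we apply Wiener's lemma to a function of the state-dependent death operator. Wiener's lemma is a classical tool in renewal theory. Uniformization, level crossing, random-walk duality, Kingman's martingale bound and boundary-layer expansions are also classical.

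## 3. Exact identities

We write $\lesssim$ for an inequality up to a constant independent of $s$. The letters $c,C$ denote positive constants. Sequences are indexed by $\mathbb Z$ and multiplied pointwise. Put $(Sx)_k=x_{k+1}$, $\Delta=S-1$ and $\|x\|_Y=\sum Y_k|x_k|$. Define
$$\alpha_k=\frac{1-p_k}\varepsilon,\qquad b_k=\frac{\beta(\varepsilon(k+1))}\rho,\qquad d_k=1+\varepsilon b_k=\frac{\min(s+k+1,s)}\lambda,$$
$$Z_k=1+\varepsilon|k|,\qquad W_k=1+\varepsilon k^-+\alpha_k .$$
A positive weight $Y$ has *order $j$* if $Y_{k-n}\le(1+\varepsilon n)^jY_k$ for all $k$ and all $n\ge0$. Since $\alpha$ is non-decreasing, both $Z$ and $W$ have order 1.

On sequences supported in $k\ge-s-1$, let $\mathcal Dx=\Delta(dx)$. This is the forward generator of the departure dynamics, when index $k$ stands for $s+k+1$ customers and time is measured in units of $1/\lambda$. The operator $M=1+\mathcal D/2$ is Markov and moves mass down by at most one step. Hence, for weights of order $j$,
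$$\|M^nx\|_Y\le(1+\varepsilon n)^j\|x\|_Y .$$

Put
$$\Psi_n=\mathbb E\int_0^A\frac{(A-t)^{n-1}}{(n-1)!}e^{t\mathcal D}dt .$$
Then $\mathbb Ee^{A\mathcal D}=1+\mathcal D\Psi_1$ and $\Psi_n=\mu_n+\mathcal D\Psi_{n+1}$.

The law just after an arrival is $u=\pi+\varepsilon\Delta(\alpha\pi)$, and stationarity says that $S\pi=\mathbb Ee^{A\mathcal D}u$. Let $w=\Psi_1u$, which is a probability vector. Then $\Delta(p\pi)=S\pi-u=\Delta(dw)$, so $p\pi=dw$. Equivalently,
$$w=\pi-\varepsilon r,\qquad r:=\alpha\pi+bw. \tag{3}$$
Also $w=u+\mathcal D\Psi_2u$. Together with (3), this gives
$$\Psi_2\mathcal Du=-\varepsilon y,\qquad y:=S(\alpha\pi)+bw, \tag{4}$$
$$\Delta V=-\varepsilon\kappa r,\qquad V:=\kappa(d\,\Psi_2u+\varepsilon\alpha\pi)\ge0. \tag{5}$$

**Lemma 1.** Let $j\ge2$ and $\mathbb EA^{j+2}<\infty$. Then $\Psi_2$ and $\Psi_2^{-1}$ are bounded, uniformly in $s$, for every weight of order $j$. Moreover,
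$$\Theta:=\Psi_3\Psi_2^{-1}=\sum_{n\ge0}\Theta_nM^n,\qquad \sum\Theta_n=\tau/\kappa,\qquad \sum n^{j-1}|\Theta_n|<\infty,$$
where the scalars $\Theta_n$ do not depend on $s$.

*Proof.* Since $e^{t\mathcal D}=e^{2t(M-1)}$, we have $\Psi_i=\psi_i(M)$ for a power series $\psi_i$ independent of $s$. Its coefficients are non-negative and sum to $\mu_i$. They have a finite $l$-th moment if $\mathbb EA^{i+l}<\infty$.

If $|\zeta|\le1$ and $\zeta\ne1$, then $\operatorname{Re}\zeta<1$, so $|\psi_1(\zeta)|<1$. Therefore
$$\psi_2(\zeta)=\frac{\psi_1(\zeta)-1}{2(\zeta-1)}\ne0 .$$
Also $\psi_2(1)=\mu_2\neq0$. Wiener's lemma states that an absolutely convergent power series with no zero in the closed unit disc has an absolutely convergent reciprocal. It therefore applies to $\psi_2$.

The $j$-th derivative of $1/\psi_2$ is a polynomial in $1/\psi_2,\psi_2',\dots,\psi_2^{(j)}$, so its series is also absolutely convergent. The claims follow from this and the bound on $M^n$. ∎

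By (4), $\Psi_2u=\mu_2u+\Psi_3\mathcal Du=\mu_2u-\varepsilon\Theta y$. Hence
$$V=du+\varepsilon\kappa(\alpha\pi-d\,\Theta y). \tag{6}$$

## 4. Tail bounds

Since $\gamma>-a(\infty)$, there is an $x_0$ such that
$$\operatorname{sgn}(x)\,m(x)\ge c(1+x^-+a(x))\qquad(|x|\ge x_0). \tag{7}$$
Thus $G\lesssim e^{-c|x|}$. With $L=1+|\log G|$, we also have $|\int_0^x(1+t^-+a(t))dt|\lesssim L(x)$. Fix $\vartheta\in(\theta,\frac12)$. Then
$$1+|x|+a\lesssim G^{-\vartheta},\qquad |h|\lesssim(1+x^-+a)L. \tag{8}$$
The first bound is clear if $a$ is bounded. Otherwise $G$ decays faster than every exponential, and (H) gives $a\lesssim f^{-\kappa\theta}=G^{-\theta}e^{-\kappa\theta\gamma x}$ on $x\geq0$. The second bound follows from $|q|\lesssim(1+x^-+a)^2$. In particular, $J_\pm$ are bounded.

Fix a small $\delta>0$. Constants in expressions "$C\delta$" will not depend on $\delta$. Put
$$U_k=1+\varepsilon k^-+a(\varepsilon(k+1))\ge W_k,\qquad \mathcal K=\{k:\varepsilon U_k\le\delta\}.$$
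The set $\mathcal K$ is an integer interval. It contains any fixed range of $\varepsilon k$ once $s$ is large.

Call $[\varepsilon k,\varepsilon(k+1))$ cell $k$, and write $G_k=G(\varepsilon k)$, $L_k=L(\varepsilon k)$. On each cell of $\mathcal K$, the function $G$ varies by a bounded factor. So for $k\in\mathcal K$,
$$U_k\lesssim G_k^{-\vartheta},\qquad Z_k+\varepsilon\sum_{j\text{ between }0\text{ and }k}U_j\lesssim L_k. \tag{9}$$
Furthermore,
$$G^\vartheta\lesssim\varepsilon\quad\text{at the endpoints of }\mathcal K\text{ and outside its cells.} \tag{10}$$
On the left, this follows from Gaussian decay. On the right, apply (8) just beyond $x^*=\inf\{x:\varepsilon(1+a(x))>\delta\}$. This point lies within $2\varepsilon$ of $\varepsilon\max\mathcal K$, and $\varepsilon a\le\delta$ before it.

**Lemma 2.** We have $\|\pi+w\|_{ZW^2}\lesssim1$ and $\sum_{k\notin\mathcal K}Z_k\pi_k\lesssim\varepsilon^2$. If $A$ has all moments, then also $\|\pi+w\|_{Z^j}\lesssim1$ for each $j$.

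*Proof. Left tail.* Let $Y=1+\varepsilon k^-$, let $j\ge2$, and assume $\mathbb EA^{j+2}<\infty$. Multiply (5) by $(\varepsilon k^-)^j$ and sum by parts. On $k<0$ we have $\alpha=0$ and $\pi=dw$. Lemma 1 therefore gives
$$\sum_k(\varepsilon k^-)^j(-b_k)w_k\lesssim\|V\|_{Y^{j-1}}\lesssim\|\pi\|_{Y^{j-1}}\lesssim\|w\|_{Y^{j-1}} .$$
All these sums are finite, because the supports are bounded below. Since $(\varepsilon k^-)^j(-b_k)\ge cY_k^{j+1}-C$, Jensen's inequality gives $\|w\|_{Y^{j+1}}\lesssim1$.

This proves the moment bounds on $k<0$. To the left of $\mathcal K$ we have $Z\gtrsim1/\varepsilon$, so the case $j=2$ also gives the required $O(\varepsilon^2)$ bound there.

*Right tail.* Here $w\lesssim\pi$. Fix $k\ge0$ and put $P_k=\sum_{j\ge k}\pi_j$. Let $X_n$ be a random walk from 0 whose step is a Bernoulli$(p_k)$ variable minus an independent mixed Poisson$(A/\rho)$ variable.

Started at $k$, the embedded chain is dominated by $k+X_n$ as long as it stays above $k$. It can enter $(k,\infty)$ only from $k$. Decomposing at the last visit to $k$ gives
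$$P_{k+1}\le\pi_k\sum_{n\ge1}\mathbb P(X_1,\dots,X_n>0)=\pi_k\,\mathbb E\sup_nX_n .$$
For the equality, reverse the steps. The sum then counts strict records, each of which raises the maximum by one.

Suppose $0<t<1$ and $\mathbb E(1-t)^{-X_1}\le1$. The supermartingale inequality gives $\mathbb P(\sup X_n\ge i)\le(1-t)^i$, and hence $P_{k+1}\le(1-t)P_k$. With $\alpha'=\min(\alpha_k,\delta/\varepsilon)$,
$$(1-t)\mathbb E(1-t)^{-X_1}=(1-\varepsilon\alpha_kt)\,\mathbb Ee^{-tA/\rho}\le1-t-t\Big[\varepsilon(\alpha'+\gamma)-\frac t{\kappa\rho^2}-\frac{\delta t}\rho\Big].$$
So we may take $t=(1-3\delta)\varepsilon\kappa(\alpha'+\gamma)$ whenever this is positive.

On $\mathcal K$, the number $\alpha_k$ is at least $(1+\delta)^{-1}$ times the average of $a$ over cell $k$. By (7), $1-t\le(G_{k+1}/G_k)^{1-C\delta}$ when $k\in\mathcal K$ and $\varepsilon k\ge x_0$. Thus
$$P_k\lesssim G_k^\eta\quad(0\le k\in\mathcal K),\qquad \eta=1-C\delta>2\vartheta,$$
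provided $\delta$ is small. In particular, $\pi\{0\le k\in\mathcal K:G_k\le v\}\lesssim v^\eta$. With (9), this gives the moment bounds on $\mathcal K$.

From the second site to the right of $\mathcal K$ onwards, $t\ge c\delta$, so $P_k$ decays geometrically. By (10), the $Z^j$-weighted mass to the right of $\mathcal K$ is $O(\varepsilon^2)$ for each $j$. Since $W\lesssim1/\varepsilon$ there, the proof is complete. ∎

## 5. Proof of Theorem 1

Write $O_Z(\varepsilon^j)$ for a sequence with $\|\cdot\|_Z\lesssim\varepsilon^j$. Define
$$g=\alpha+b,\qquad \xi=b+\kappa\alpha-\tau g,\qquad \sigma=1-\varepsilon\kappa g\,\big(1-\varepsilon(b+\xi)\big).$$
Note that $|b|,|g|,|\xi|\lesssim W$, and that $\varepsilon W\lesssim1$ on the state space.

### Reduction to a first-order recursion

**Lemma 3.** We have
$$w=(1-\varepsilon g)\pi+O_Z(\varepsilon^2),\qquad \pi=(1-\varepsilon\xi)V+O_Z(\varepsilon^2),\qquad (S-\sigma)V=\varepsilon W\,O_Z(\varepsilon^2).$$

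*Proof.* By (3), $r=g\pi-\varepsilon br$, and $br=O_Z(1)$ by Lemma 2. This proves the first claim. Inserting that claim into $r=\alpha\pi+bw$ gives
$$r=g(1-\varepsilon b)\pi+W\,O_Z(\varepsilon^2). \tag{11}$$

The weight $ZW$ has order 2, and $\|y\|_{ZW}\lesssim1$. By (4) and Lemma 1, $\|\Delta(du)\|_{ZW}\lesssim\varepsilon$. The sequence $du-\pi=\varepsilon\Delta(\alpha\pi)+\varepsilon bu$ also has $ZW$-norm $O(\varepsilon)$. Hence
$$\|\Delta\pi\|_{ZW}\lesssim\varepsilon .$$
Now $\Delta(\alpha\pi)=\alpha\Delta\pi+(S\pi)\Delta\alpha$, with $\Delta\alpha\ge0$. Summation by parts gives
$$\sum S(Z\pi)\,\Delta\alpha=-\sum\alpha\,\Delta(Z\pi)\lesssim\varepsilon .$$
Therefore $\Delta(\alpha\pi)=O_Z(\varepsilon)$, and so $u=\pi+O_Z(\varepsilon^2)$.

Since $dy=S(\alpha\pi)/\rho+b\pi-\varepsilon\gamma\alpha\pi/\rho$ and $|\Delta b|\lesssim\varepsilon$, we obtain
$$dy=g\pi+O_Z(\varepsilon),\qquad \mathcal Dy=O_Z(\varepsilon).$$
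It follows that $\|M^ny-y\|_Z\lesssim\varepsilon n$. For $\varepsilon n\le1$, use $M^n-1=\frac12\sum_{i<n}M^i\mathcal D$. For $\varepsilon n>1$, use the bound on $M^n$ directly.

Lemma 1 now gives $\Theta y=(\tau/\kappa)y+O_Z(\varepsilon)$. By (6),
$$V=(1+\varepsilon\xi)\pi+O_Z(\varepsilon^2).$$
Multiplying by $1-\varepsilon\xi$ proves the second claim. Substitute that claim into (11) and then into (5). Since $\varepsilon^2b\xi V=O_Z(\varepsilon^2)$, the third claim follows. ∎

For small $\delta$ we have $\frac12\le\sigma\le2$ on $\mathcal K$. Define $\Gamma$ by $\Gamma_0=\varepsilon$ and $\Gamma_{k+1}=\sigma_k\Gamma_k$ for $k\in\mathcal K$.

**Lemma 4.** If $(S-\sigma)X=\varepsilon We$ on $\mathcal K$, then for each fixed $j\ge0$,
$$\sum_{k\in\mathcal K}Z_k^j\,|X_k-X_0\Gamma_k/\varepsilon|\lesssim\|e\|_{Z^j}.$$

*Proof.* We may assume $X_0=0$. Fix a large $x_1$. On $|\varepsilon k|\le x_1+1$ we have $W\lesssim1$ and $\sigma=1+O(\varepsilon)$. Hence $|X_k|\lesssim\varepsilon\sum|e|$ there.

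For $k\in\mathcal K$ with $|\varepsilon k|\ge x_1$, (7) gives $\operatorname{sgn}(k)(1-\sigma_k)\ge c\varepsilon W_k$. Divide the recursion by $W_k$ and use that $W$ increases outwards. We get
$$\frac{|X_{k+1}|}{W_{k+1}}+c\varepsilon|X_k|\le\frac{|X_k|}{W_k}+\varepsilon|e_k|\qquad(\varepsilon k\ge x_1),$$
$$\frac{|X_k|}{W_k}+c\varepsilon|X_k|\le\frac{|X_{k+1}|}{W_{k+1}}+\varepsilon|e_k|\qquad(\varepsilon k\le-x_1).$$
For large $x_1$, we have $|Z_{k+1}^j/Z_k^j-1|\le c\varepsilon/4$ in these ranges. Multiply by $Z_{k+1}^j$ and sum. The terms $Z^j|X|/W$ telescope, up to an error absorbed by the terms $c\varepsilon Z^j|X|$. Dividing by $\varepsilon$ finishes the proof. ∎

### Solving the recursion

Put $\xi(x)=\beta+\kappa a-\tau m$ and $Q(x)=\int_0^xq-\chi\kappa\Lambda(x)$. Let
$$\tilde h=Q-\xi+\kappa m/2=h-(1-\kappa)\gamma,\qquad H_k=\int_{\text{cell }k}G\,(1+\varepsilon\tilde h).$$

**Lemma 5.** We have
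$$\sum_{k\in\mathcal K}Z_k|(1-\varepsilon\xi_k)\Gamma_k-H_k|+\sum_{k\notin\mathcal K}Z_k|H_k|\lesssim\varepsilon^2 .$$

*Proof.* By (8) and (10), the second sum is $\lesssim\varepsilon^2\int G^{1-2\vartheta}L^2\lesssim\varepsilon^2$.

For $j\in\mathcal K$, let $\langle\cdot\rangle_j$ denote the average over cell $j$. Put $\omega_j=m(\varepsilon(j+1))-m(\varepsilon j)$ and $\Lambda_j=\Lambda(\varepsilon j)$. By monotonicity, $\omega_j$ bounds the oscillation of both $a$ and $\beta$ on the closed cell. Expanding the definitions of $\alpha_j$ and $b_j$ gives
$$g_j=\langle m\rangle_j+\chi\Delta\Lambda_j+\varepsilon\big\langle\tfrac12\mathbf 1_{x<0}+\gamma\beta-\tfrac{1+\chi}2a^2\big\rangle_j+O(\varepsilon U_j\omega_j+\varepsilon^2U_j^3).$$
Also,
$$\log\sigma_j=-\varepsilon\kappa g_j+\varepsilon^2\big(\kappa(b_j+\xi_j)g_j-\tfrac12\kappa^2g_j^2\big)+O(\varepsilon^3U_j^3).$$
Throughout the cell, $\alpha_j-a(x)$ and $b_j-\beta(x)$ are $O(\omega_j+\varepsilon U_j^2)$. Since $\beta+\xi=(2-\kappa)\beta+(\kappa-\tau)m$, we obtain
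$$\log\sigma_j=-\varepsilon\kappa\langle m\rangle_j-\varepsilon\chi\kappa\Delta\Lambda_j+\varepsilon^2\langle q\rangle_j+O(\varepsilon^2U_j\omega_j+\varepsilon^3U_j^3).$$

Sum between $0$ and $k\in\mathcal K$. Using $U_j\lesssim U_k$, $\sum\omega_j\lesssim U_k$ and (9), we get
$$\log\frac{\Gamma_k}{\varepsilon G_k}=\varepsilon Q(\varepsilon k)+O(\varepsilon^2U_k^2L_k),\qquad |Q(\varepsilon k)|\lesssim U_kL_k .$$
Both terms on the right of the first formula are at most $C\delta L_k$ in absolute value. Hence
$$\Gamma_k=\varepsilon G_k\big(1+\varepsilon Q(\varepsilon k)+O(\varepsilon^2U_k^2L_k^2e^{C\delta L_k})\big).$$

On cell $k$,
$$G(x)=G_k\big(1-\kappa m(\varepsilon k)(x-\varepsilon k)+O(\varepsilon\omega_k+\varepsilon^2U_k^2)\big),\qquad \tilde h(x)=\tilde h(\varepsilon k)+O(\omega_k+\varepsilon U_k^2).$$
On integrating, the linear term of $G$ cancels the term $\kappa m/2$ of $\tilde h$. So, for small $\delta$ and some $\eta>2\vartheta$,
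$$Z_k|(1-\varepsilon\xi_k)\Gamma_k-H_k|\lesssim\varepsilon^2G_k^\eta(\omega_k+\varepsilon U_k^2).$$
Finally, (9) gives $\sum G_k^\eta\omega_k\lesssim\sum\omega_k/U_k^2\lesssim1$ and $\varepsilon\sum G_k^\eta U_k^2\lesssim\varepsilon\sum G_k^{\eta-2\vartheta}\lesssim1$. ∎

### The stationary law and the delay probability

Lemmas 3 and 4 give $V=t\Gamma+O_Z(\varepsilon^2)$ on $\mathcal K$, where $t=V_0/\varepsilon$. The scalar $t$ is bounded, since $\sum V\lesssim1$ and $\sum_{\mathcal K}\Gamma\gtrsim1$.

Lemmas 2, 3 and 5 then give $\pi=tH+O_Z(\varepsilon^2)$ on $\mathbb Z$. The condition $\sum\pi=1$ determines $t$ up to $O(\varepsilon^2)$ and yields (2). Summing over $k\ge0$ gives the expansion of $D$.

On $x<0$ we have $G'=-\kappa\beta G$ and
$$h=\nu\beta-(1-\tfrac\kappa2)(\beta-\gamma)-\tfrac{\kappa\gamma}2(\beta^2-\gamma^2)+\tfrac\kappa3(2-\kappa-\nu)(\beta^3-\gamma^3).$$
Integration by parts over $(-\infty,0)$ gives
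$$\int\beta G=-\frac1\kappa,\qquad \int\beta^2G=\frac{I_--\gamma}\kappa,\qquad \int\beta^3G=-\frac{\gamma^2}\kappa-\frac2{\kappa^2},$$
$$\int\beta hG=\frac{(1-\kappa/2)I_--(1-\kappa)\gamma}\kappa .$$
The first three identities give the stated value of $J_-$.

### The rejection probability

Summing (3) gives $\sum r=0$. Therefore
$$\rho R/\varepsilon=-\rho\sum bw=-\gamma+\sum_{k<0}\varepsilon|k+1|\,w_k .$$
Insert Lemma 3 and (2), and apply the midpoint rule. This gives
$$\frac{\rho R}\varepsilon=-\gamma+\frac1I\int_{-\infty}^0\Big[-x\big(1+\varepsilon(h-J/I-\beta)\big)-\frac\varepsilon2\Big]G\,dx+O(\varepsilon^2).$$
By the identities above,
$$\int_{-\infty}^0(-x)G=\gamma I_-+\frac1\kappa,\qquad \int_{-\infty}^0\big[-x(h-\beta)-\tfrac12\big]G=\gamma\Big(J_-+\frac1\kappa-1\Big).$$
Dividing by $\rho=1-\gamma\varepsilon$ gives $T_1^R$ and $T_2^R$.

### Necessity of the fourth moment

Let $a\equiv0$. It is classical [11] that $\pi_k$ is proportional to $z^k$ on $k\ge0$, where $z\in(0,1)$ solves $z=\mathbb Ee^{-(1-z)A/\rho}$. On $x\ge0$, the function $h$ is affine with slope $q=\kappa\gamma^2(1-\tau-\kappa/2)$.

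With $n=\lfloor1/\varepsilon\rfloor$, (2) gives
$$z^n=P_n/P_0=e^{-\kappa\gamma\varepsilon n}(1+q\varepsilon^2n)+O(\varepsilon^2).$$
Hence $\log z=-\kappa\gamma\varepsilon+q\varepsilon^2+O(\varepsilon^3)$, and
$$v:=(1-z)/\rho=\kappa\gamma\varepsilon+\kappa\tau\gamma^2\varepsilon^2+O(\varepsilon^3).$$
Inverting gives $\gamma\varepsilon=\mu_2v-\mu_3v^2+O(v^3)$. Thus, along a sequence $v\to0$,
$$\mathbb Ee^{-vA}=1-\rho v=1-v+\mu_2v^2-\mu_3v^3+O(v^4).$$
Since $e^{-x}-1+x-x^2/2+x^3/6\ge0$, Fatou's lemma gives $\mathbb EA^4<\infty$. ∎

## 6. Proof of Theorem 2

In this section, $O(\varepsilon^n)$ for a sequence refers to every norm $\|\cdot\|_{Z^j}$. A *term of order $n$* is a sequence of one of two kinds:

- $\varepsilon^{n+1}F(\varepsilon k)$, where $F$ agrees with a Schwartz function on each of $(-\infty,0)$ and $[0,\infty)$;
- $\varepsilon^nB_k$, where $B$ is a rapidly decreasing sequence.

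Here $F$ and $B$ do not depend on $s$, and their seminorms are bounded uniformly in $\gamma$.

Let $\mathcal E_n$ consist of the finite sums of terms of non-negative order, plus $O(\varepsilon^n)$. Put $\mathcal E_\infty=\bigcap\mathcal E_n$. Clearly $\varepsilon\mathcal E_n\subset\mathcal E_{n+1}$.

By the Euler–Maclaurin formula, the sum of an element of $\mathcal E_n$ over $\mathbb Z$, or over $k\ge0$, is a polynomial in $\varepsilon$ plus $O(\varepsilon^n)$. It therefore suffices to show that $\pi$ and $\alpha\pi$ lie in $\mathcal E_\infty$. We use three facts.

**(a) Multiplication by $\alpha$ or $b$, and each shift $S^l$, preserve $\mathcal E_n$.**

On each half-line, $\alpha_k$ and $b_k$ are smooth functions of $(\varepsilon k,\varepsilon)$ with polynomially bounded derivatives. Taylor's formula proves the claim for them.

Taylor's formula also expands $F(\varepsilon k+\varepsilon l)$ on each half-line. The sites $-l\le k<0$ contribute in addition the difference of the two branches of $F$. Expanded at 0, this difference gives terms of the second kind. All resulting seminorms and remainder constants grow at most polynomially in $l$.

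**(b) If $y\in\mathcal E_n$ is supported in $k\ge-s-1$, then $\Theta y\in\mathcal E_n$.**

Write $M=M_0+\varepsilon M_1$, where $M_0=(1+S)/2$ and $M_1x=\Delta(bx)/2$. Iterate $n$ times the identity
$$M^i=M_0^i+\varepsilon\sum_{l<i}M_0^lM_1M^{i-1-l}.$$
This expresses $M^iy$ as a sum of polynomially many words $\varepsilon^jM_0^{i_0}M_1\cdots M_1M_0^{i_j}y$ with $j<n$, plus a remainder.

In the remainder, the power of $M$ acts directly on $y$, where it is Markov. The remainder therefore has norm $\lesssim\varepsilon^n(1+i)^C$, with $C$ depending on the norm. Since $M_0^l$ is an average of shifts, (a) puts each word in $\mathcal E_n$, with bounds polynomial in $i$. By Lemma 1, $\Theta_i$ decreases rapidly, so we may sum over $i$.

**(c) For $Y\in\mathcal E_n$ there is a finite sum of terms $X$ with $(S-\sigma)X=\varepsilon Y+O(\varepsilon^{n+1})$.**

By iteration, it suffices to achieve $(S-\sigma)X-\varepsilon Y\in\varepsilon^2\mathcal E_\infty$ when $Y$ is a term of order 0.

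If $Y_k=\varepsilon F(\varepsilon k)$, take $X_k=\varepsilon F_1(\varepsilon k)$ with $F_1(x)=G(x)\int_0^xF/G$. This function is continuous at 0 and solves $F_1'+\kappa mF_1=F$. It is piecewise Schwartz, because $G(x)/G(t)\lesssim e^{-c|x-t|}$ for $t$ between 0 and $x$.

If $Y=B$, let $\mathbf e_j$ denote the unit mass at $j$. Write $B=(\sum B)\mathbf e_{-1}+\Delta\tilde B$ with $\tilde B$ rapidly decreasing, and take
$$X_k=\varepsilon\Big(\sum B\Big)\mathbf 1_{k\ge0}G_k+\varepsilon\tilde B_k .$$
In both cases, Taylor's formula gives the required residual.

**Induction.** By Lemmas 1 and 2, $\pi,w,V\in\mathcal E_0$. Suppose they lie in $\mathcal E_n$. By (3), (6), (a) and (b),
$$w-\pi\in\varepsilon\mathcal E_n,\qquad V-\pi\in\varepsilon\mathcal E_n. \tag{12}$$
Hence $r-gV\in\varepsilon\mathcal E_n$, and (5) gives $(S-\sigma)V\in\varepsilon^2\mathcal E_n$. Also $(S-\sigma)(\varepsilon G_k)\in\varepsilon^2\mathcal E_\infty$.

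By (c), there are finite sums of terms $X,X'$ such that $S-\sigma$ maps both $V-\varepsilon X$ and $\Gamma':=(\varepsilon G_k)-\varepsilon X'$ to $O(\varepsilon^{n+2})$. By Lemma 4, each of these two sequences equals a multiple of $\Gamma$ on $\mathcal K$, up to $O(\varepsilon^{n+1})$. Off $\mathcal K$, polynomial growth of $a$ gives $Z\gtrsim\varepsilon^{-c}$, so both are $O(\varepsilon^{n+1})$ there.

Since $\sum\Gamma'=I+O(\varepsilon)$, it follows that
$$V=\varepsilon X+t\Gamma'+O(\varepsilon^{n+1})$$
for a bounded scalar $t$. By (12), $\sum V=1+\sum(V-\pi)$ is a polynomial in $\varepsilon$ up to $O(\varepsilon^{n+1})$. The same therefore holds for $t$. Thus $V\in\mathcal E_{n+1}$, and (12) gives $\pi,w\in\mathcal E_{n+1}$. Finally, $\alpha\pi\in\mathcal E_\infty$ by (a). ∎

## 7. Proof of Theorem 3

The chain now lives on $k\le N$, and $\varepsilon\alpha\pi=R\,\mathbf e_N$. Section 3 and the left-tail argument of Lemma 2 apply unchanged. Since $Z\lesssim1$ on $[0,N]$, we get $\|\pi+w\|_{Z^3}\lesssim1$. Hence $R=-\varepsilon\sum bw=O(\varepsilon)$ and $\|y\|_{Z^2}\lesssim1$.

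The argument of Lemma 3, with weight $Z^2$, gives $\|\Delta\pi\|_{Z^2}\lesssim\varepsilon$. Thus $\mathcal D(bw)=\Delta(bp\pi)=O_Z(\varepsilon)$, and so $d\,\Theta(bw)=(\tau/\kappa)b\pi+O_Z(\varepsilon)$.

Let $\xi,\sigma,\Gamma,H$ be the sequences belonging to $a\equiv0$. Then (6) becomes
$$V=(1+\varepsilon\xi)\pi+RB+O_Z(\varepsilon^2),\qquad B=\kappa\mathbf e_N+d\,(\Delta\mathbf e_N-\kappa\Theta\mathbf e_{N-1}).$$
The sequence $B$ is supported in $k\le N$. By Lemma 1,
$$\sum(1+N-k)|B_k|\lesssim1,\qquad \sum B_k=\kappa-\tau+O(\varepsilon).$$
For $k<0$ we have $Z_k\lesssim\varepsilon(N-k)$, so $RB=O_Z(\varepsilon^2)$ there. Lemmas 3–5 therefore apply on $k<0$.

For $0\le k<N$, the recursion for $V$ acquires an extra forcing term $O(\varepsilon^2|B_k|)$. Here $\sigma=1+O(\varepsilon)$ and $N\lesssim1/\varepsilon$. The forcing at $k$ thus changes each of the $N-k$ later values by $O(\varepsilon^2|B_k|)$, and its total effect is $O_Z(\varepsilon^2)$.

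So $V=t\Gamma+O_Z(\varepsilon^2)$ on $[0,N]$ too. The computation of Lemma 5 needs no decay of $G$ on this bounded range. Since $u_k=0$ for $k\ge N$, (5) gives $V_N=\kappa R$. Consequently
$$\pi=tH-RB+O_Z(\varepsilon^2)\quad(k\le N),\qquad R=t\varepsilon G_N/\kappa+O(\varepsilon^2).$$

The mass of $RB$ on $k\ge0$ is therefore $t\varepsilon G_N(1-\tau/\kappa)+O(\varepsilon^2)$. Up to $O(\varepsilon^2)$, subtracting it moves the upper limit of integration from $\varepsilon(N+1)$ to $\varepsilon(N+\tau/\kappa)$. Normalizing gives the expansion of $D$. The computation of $R$ in Section 5 used only the normalization and the estimates on $k<0$, so it applies as well. ∎
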